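\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parn}{}[subsection]

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Cylinders in families]{Cylinders in families over arbitrary fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
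By theorems of Dubouloz and Kishimoto, a family of $\A^1$-ruled varieties over a sufficiently large field of characteristic zero contains a relative cylinder after a finite extension of its base. We prove this over every field of characteristic zero for all families of surfaces, for all families of irrational threefolds, and in any dimension when the affine lines generate a fibration of relative dimension at most two. For surfaces, singular and non affine ones included, a Zariski dense set of $\A^1$-ruled fibers is enough, and we show that this fails in every higher dimension. For a family of affine surfaces over a number field whose general closed fibers are $\A^1$-ruled over their residue fields, a base change of degree at most two suffices. This bound is optimal, and no base change is needed when the base is rational.
\end{abstract}
\maketitle

\section*{Introduction}

An algebraic variety is $\A^1$-ruled if it contains a cylinder, that is, a nonempty open subset of the form $Z\times\A^1$. Miyanishi and Sugie \cite{MS80} showed that a smooth affine surface over an algebraically closed field of characteristic zero has this property exactly when its logarithmic Kodaira dimension is negative. Their criterion fails for singular or non affine surfaces, and also in higher dimension. There the Kodaira dimension no longer tells us whether cylinders in the closed fibers of a family $f:X\rightarrow S$ give rise to one in the geometric generic fiber.

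For smooth affine surfaces with $\A^1$-fibrations over affine curves, this question was answered by Gurjar, Masuda and Miyanishi \cite{GMM14}. Dubouloz and Kishimoto \cite{DK16} then treated all smooth $\A^1$-ruled affine surfaces. Their main theorem says that if the ground field $k$ has infinite transcendence degree over $\Q$, then $f$ factors through an $\A^1$-fibration after shrinking $S$ and passing to a finite \'etale cover. They later obtained a cylinder after an \'etale base change in every relative dimension, for uncountable $k$ \cite[Theorem 1]{DK19}. Both proofs realize the geometric generic fiber as a closed fiber, which cannot be done in general over $\overline{\Q}$ or a number field. The closest result over arbitrary fields is \cite[Theorem 2]{DK19}. It concerns cylinders $Z\times\A^1$ such that $Z$ is not uniruled and the general lines do not extend to complete curves in the variety. Such cylinders are essentially unique.

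Our main result (Theorem \ref{thm:main}) needs neither a large field nor uniqueness. To state it, consider the field of rational functions on a variety $X$ which are constant along all covering families of affine lines in its smooth locus. We call the relative dimension $r(X)$ of the corresponding rational fibration the $\A^1$-rank of $X$ (see \S\ref{sub:rank}). One has $r(X)\leq2$ for every surface and for every threefold which is not rationally connected. The same holds whenever $X$ dominates a non uniruled variety of dimension $\dim X-2$.

\begin{thmA}
Let $k$ be any field of characteristic zero. Let $f:X\rightarrow S$ be a dominant morphism of integral separated $k$-schemes of finite type whose generic fiber is geometrically integral, of dimension $n$ and $\A^1$-rank $r\leq2$. Suppose that the general closed fibers of $f$ are geometrically $\A^1$-ruled. Then there are a dense open subset $S_*\subset S$ and a finite \'etale cover $T\rightarrow S_*$ such that $X\times_ST$ contains a cylinder over $T$.

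If $n\leq r+1$, and in particular for every family of surfaces, it is enough that the fibers over a Zariski dense set of closed points be geometrically $\A^1$-ruled.
\end{thmA}

For normal affine surfaces the cylinder extends to an $\A^1$-fibration, so that we obtain the full conclusion of \cite{DK16} (Corollary \ref{cor:surfaces}). The range in the second assertion is optimal: for $r\in\{1,2\}$ and every $n\geq r+2$, it fails over every field of characteristic zero (Example \ref{ex:dense}). Thus a dense set of fibers suffices for all families of relative dimension $n$ if and only if $n\leq2$. We prove nothing for $r\geq3$. The first case left out is that of rational threefolds of $\A^1$-rank three.

Over number fields, the arithmetic of the closed fibers also controls the cover $T$.

\begin{thmB}
Let $k$ be a Hilbertian field of characteristic zero, for instance a finitely generated one. Let $f:X\rightarrow S$ be a family of affine surfaces whose general closed fibers are $\A^1$-ruled over their residue fields. Then $T\rightarrow S_*$ can be chosen of degree at most two, and this bound is attained for $k=\Q$. If $k$ is a number field and $S$ is $k$-rational, one can take $T=S_*$.
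\end{thmB}

The proofs consist in deforming a cylinder from one well chosen closed fiber. We regard this fiber as a curve or a surface over a function field. As in the study of log deformations in \cite{GMM14,FKZ13}, the pencil which defines a cylinder in a surface deforms together with its base points. Over non closed fields one must also keep these points rational, and we show that all the obstructions are Brauer classes on finitely many covers which can be fixed in advance. For Theorem A we control these classes by Andr\'e's theorem on the specialization of N\'eron-Severi groups \cite{An96,MP12}. For Theorem B we use Hilbert's irreducibility theorem.

The first section introduces the $\A^1$-rank and proves the deformation result for surfaces over non closed fields. The second contains the proof of Theorem A, its consequences for surfaces and threefolds, and the examples showing its optimality for dense sets of fibers. Theorem B is proved in the third.

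\section{$\A^1$-ruledness over non closed fields}

All fields have characteristic zero. A $K$-variety is a separated, geometrically integral $K$-scheme of finite type. It is \emph{$\A^1$-ruled} if it contains a cylinder defined over $K$, and \emph{geometrically $\A^1$-ruled} if it contains one over $\overline K$. We write $\Br(-)=H^2_{\text{\'et}}(-,\mathbb G_m)$. A \emph{relative SNC pair} over $W$ is a smooth proper $W$-scheme with a reduced divisor whose irreducible components, and all their intersections, are smooth over $W$ of the expected dimensions.

\subsection{The $\A^1$-rank}\label{sub:rank}

\begin{parn}
Let $X$ be a $K$-variety. A \emph{dominant line} of $X$ is a dominant $K$-morphism $c:\A^1_L\rightarrow X_{\mathrm{reg}}$, where $L$ is any field extension of $K$. We put
\[
\Lambda(X)=\{g\in K(X)\;:\;c^*g\in L\text{ for every dominant line }c:\A^1_L\rightarrow X_{\mathrm{reg}}\}.
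\]
This field is algebraically closed in $K(X)$, because $L$ is algebraically closed in $L(t)$. The \emph{$\A^1$-rank} $r(X)$ is the transcendence degree of $K(X)$ over $\Lambda(X)$.
\end{parn}

\begin{lem}\label{lem:rank}
Let $X$ be a $K$-variety.

a) The $\A^1$-rank is invariant under algebraic extensions of $K$.

b) Suppose that $(X_{\overline K})_{\mathrm{reg}}$ admits a dominant rational map to a non uniruled variety $Y$, or a dominant morphism to a smooth variety $Y$ of nonnegative logarithmic Kodaira dimension. Then $r(X)\leq\dim X-\dim Y$.

c) If $r(X)\leq2$, then $K(X)$ is the function field of a geometrically rational $\Lambda(X)$-variety.
\end{lem}

\begin{proof}
a) It is enough to compare $X$ with $X_{\overline K}$. A dominant line of $X_{\overline K}$ projects to one of $X$, and a dominant line of $X$ lifts to $X_{\overline K}$ after replacing $L$ by $\overline L$. Hence $\Lambda(X)=\Lambda(X_{\overline K})\cap K(X)$. Since $\Lambda(X_{\overline K})$ is stable under $\Gal(\overline K/K)$, it is algebraic over $\Lambda(X)$.

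b) If the image in $Y$ of a dominant line were nonconstant, it would spread out to a generically finite dominant rational map, respectively morphism, from some $Z\times\A^1$ to $Y$. Then $Y$ would be uniruled, respectively of negative Kodaira dimension. So $\overline K(Y)\subset\Lambda(X_{\overline K})$.

c) Put $\Lambda=\Lambda(X)$ and let $V$ be a smooth projective $\Lambda$-variety with function field $K(X)$. A dominant line embeds $\Lambda$ into $L$, and so defines a dominant rational map $\A^1_L\dashrightarrow V$ over $\Lambda$. As in b), the function field of a non uniruled $\Lambda$-variety dominated by $V$ must then be equal to $\Lambda$. Hence $V$ is a point or is uniruled, and the map from $V$ to its Albanese torsor is constant. A uniruled curve or surface of irregularity zero is geometrically rational.
\end{proof}

\subsection{Cylinders in geometrically rational surfaces}

The following description of the pencil attached to a cylinder is well known, see for instance \cite{DK18,Sa22}.

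\begin{lem}\label{lem:pencil}
Let $V$ be a smooth projective geometrically rational surface over $K$, let $U\simeq Z\times\A^1$ be a cylinder in $V$ and let $\overline Z$ be the smooth completion of $Z$. There is a sequence $V^m\rightarrow\cdots\rightarrow V^0=V$, $m\geq0$, of blow-ups of $K$-rational points $p_i\in V^{i-1}$, with exceptional curves $E_i$, such that:

a) We have $p_1\notin U$ and $p_{i+1}\in E_i$, and $\mathrm{pr}_Z$ extends to a $\PP^1$-fibration $V^m\rightarrow\overline Z$.

b) Exactly one component of $V^m\setminus U$ dominates $\overline Z$, and it is a section. All geometric irreducible curves in $V^m\setminus U$ are rational.

c) If $m\geq1$, this section is $E_m$, and the closure in $V$ of a general line of $U$ is obtained by adding $p_1$.
\end{lem}

\begin{proof}
Over $\overline K$, the projection $\mathrm{pr}_Z$ is given by a pencil without fixed component. Its general member is the closure of a line of $U$, and so has exactly one point outside $U$. The pencil therefore has at most one base point, which is then $K$-rational. We blow it up and repeat the argument until no base point is left. The generic fiber of the resulting morphism is a projective line having a single rational point outside $U$. This gives a) and b), since the components of the fibers of a $\PP^1$-fibration are rational. The last exceptional curve meets the general fiber, which gives c).
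\end{proof}

\begin{example}\label{ex:conic}
As noticed in \cite{DK16}, the complement of a smooth conic $C\subset\PP^2_K$ is $\A^1$-ruled if and only if $C(K)\neq\emptyset$. Indeed, the complement of $C$ and of a tangent line defined over $K$ is a cylinder. Conversely, for a cylinder in $\PP^2_K\setminus C$ we have $m\geq1$, and $p_1\in C$ because every complete curve meets $C$.
\end{example}

When $p_1$ does not lie on the boundary of the surface under consideration, we will need the following consequence of the classical theory of rational surfaces.

\begin{lem}\label{lem:rational}
A smooth projective surface $V$ over a field $L$ is $L$-rational provided that:

1) It becomes rational over an extension $L'$ of $L$ in which $L$ is algebraically closed.

2) For every finite extension $L_1$ of $L$, every class in $\Pic(V_{\overline L})$ fixed by $\Gal(\overline L/L_1)$ comes from a line bundle on $V_{L_1}$.
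\end{lem}

\begin{proof}
We use the following facts. A minimal surface which is rational over its ground field satisfies $K_V^2\geq5$. A minimal geometrically rational surface with $K_V^2\geq5$ is a form of $\PP^2$, a form of a Hirzebruch surface $\mathbb F_e$, or a del Pezzo surface of degree $5$ or $6$ \cite{Is79,Is96}. A del Pezzo surface of degree at least $5$ with a rational point is rational, and in degree $5$ there always is such a point \cite{Ma86,SD72}.

Both conditions pass to the image of $V$ under a birational morphism onto a smooth surface, and 2) is preserved by finite extensions. So we may assume that $V$ is minimal. Since $\Gal(\overline{L'}/L')\rightarrow\Gal(\overline L/L)$ is onto, $V_{L'}$ is minimal too, and hence $K_V^2\geq5$. We go through the list above, using only 2).

A form of $\PP^2$ on which the class of a line is defined is trivial. On a form of $\mathbb F_e$ with $e\geq1$, the class of a fiber defines a morphism to $\PP^1_L$, of which the negative curve is a section. On a form of $\PP^1\times\PP^1$, the two rulings define a quadratic \'etale $L$-algebra $L_1$ and a morphism $V_{L_1}\rightarrow\PP^1_{L_1}$. The latter identifies $V$ with the Weil restriction of $\PP^1_{L_1}$. In these three cases $V$ is rational.

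There remains the degree $6$, where the $(-1)$-curves form a hexagon. Over an extension of degree at most $2$ we can contract three alternate sides and get a form of $\PP^2$. Over an extension of degree $1$ or $3$ we can contract two opposite sides and get a form of $\PP^1\times\PP^1$. So $V$ is rational over two extensions of coprime degrees. The complement of the hexagon is a torsor under a torus \cite[\S30]{Ma86}, and it has points over both extensions. By restriction and corestriction it is trivial. Thus $V(L)\neq\emptyset$.
\end{proof}

\subsection{Deformations of cylinders defined over the base field}

\begin{parn}\label{par:setting}
Let $W$ be a smooth integral scheme over a field. Let $p:(V,D)\rightarrow W$ be a projective relative SNC pair whose fibers are geometrically rational surfaces, and put $X=V\setminus D$. A connected finite \'etale Galois cover $W'\rightarrow W$ with group $G$ is a \emph{splitting cover} if:

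(i) The group $N=\Pic(V_{W'})/\Pic(W')$ maps isomorphically onto the Picard group of every geometric fiber of $V_{W'}\rightarrow W'$.

(ii) The finite \'etale covers of $W$ given by the Stein factorizations of the components of $D$ and of their pairwise intersections become trivial over $W'$.

Such a cover exists after shrinking $W$. For (i), it is enough that divisors generating the Picard group of the geometric generic fiber be defined over the function field of $W'$. Indeed, the restriction to any geometric fiber is then an isometric embedding of unimodular lattices of the same rank $10-K^2$.

For a subgroup $H\subset G$ we put $W_H=W'/H$. A point $w\in W(K)$ with values in a field is \emph{inert} if its fiber in $W'$ is connected. This means that $\Gal(\overline K/K)$ acts on $N$, and on the covers in (ii), through the whole group $G$. The fiber of $W_H$ over $w$ is then the spectrum of a field, which we denote by $w_H$.

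A class $c\in N^H$ defines a section of $R^1p_*\mathbb G_m$ over $W_H$. The Leray spectral sequence attaches to it an element $\delta_H(c)\in\Br(W_H)$, compatibly with base change. For a point $x$ of $W_H$ with values in a field, $\delta_H(c)$ vanishes at $x$ if and only if $c$ comes from a line bundle on $V_x$. This is always so when $V_x$ has a rational point \cite[8.1, Proposition 4]{BLR90}.
\end{parn}

\begin{prop}\label{prop:deform}
In the setting of \ref{par:setting}, let $w\in W(K)$ be an inert point such that $X_w$ is $\A^1$-ruled, and let $\xi\in W(L)$ be a point lying over the generic point of $W$.

a) Suppose that $\xi$ is inert and that, for every $H\subset G$, every element of $\Br(W_H)$ which vanishes at $w_H$ also vanishes at $\xi_H$. Then $X_\xi$ is $\A^1$-ruled.

b) Suppose that $X_w$ is quasi-affine and that $X_\xi$ is not $\A^1$-ruled. Then some component $\Gamma$ of $D$ is a smooth conic bundle over $W$ with $\Gamma_w(K)\neq\emptyset$ and $\Gamma_\xi(L)=\emptyset$, and $X_\xi$ becomes $\A^1$-ruled over every extension of $L$ over which $\Gamma_\xi$ has a point.
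\end{prop}

\begin{proof}
We apply Lemma \ref{lem:pencil} to a cylinder $U\subset X_w\subset V_w$. Let $p_1,\ldots,p_m$ be the centers and let $F$ be the class of a geometric fiber of the resulting $\PP^1$-fibration.

\emph{Step 1: a parameter space for the centers.} We construct relative SNC pairs $(V^i,D^i)\rightarrow M^i$, with $M^i$ integral and smooth over $W$, and points $w^i\in M^i(K)$ over $w$. The fiber of $V^i$ at $w^i$ will be the blow-up of $V_w$ at $p_1,\ldots,p_i$.

Start with $(V^0,D^0)=(V,D)$, $M^0=W$ and $w^0=w$. Given the $i$-th pair, consider the locus of points of $V^i$ lying on exactly the same components of $D^i$ as $p_{i+1}$. Let $M^{i+1}$ be its connected component containing $p_{i+1}$, and put $w^{i+1}=p_{i+1}$. Let $V^{i+1}$ be the blow-up of the diagonal section of $V^i\times_{M^i}M^{i+1}$. Let $D^{i+1}$ be the sum of its exceptional divisor $E^{i+1}$ and of the proper transform of $D^i\times_{M^i}M^{i+1}$. Each boundary component either contains the diagonal section or is disjoint from it, so this is again a relative SNC pair.

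For $i\geq1$, the divisor $E^i$ is the projectivization of a vector bundle of rank two on $M^i$, and the other components of $D^i$ meet it along disjoint sections. Since $p_{i+1}\in E^i$, the scheme $M^{i+1}$ is either one of these sections or their complement in $E^i$. Put $M=M^m$. If $m\geq1$, we see that $M$ is birational over $M^1$ to $M^1\times\PP^a$ for some $a\geq0$.

\emph{Step 2: deformation of the pencil.} The Picard group of every geometric fiber of $V^m$ over $M\times_WW'$ is $N\oplus\Z e_1\oplus\cdots\oplus\Z e_m$, where $e_i$ is the total transform of $E^i$. The group $G$ fixes each $e_i$, and it fixes $F$ because $w$ is inert. So $F$ defines a Galois invariant class on every fiber of $V^m\rightarrow M$, and it is represented by a line bundle on $V^m\times_WW'$.

On the geometric fiber over $w^m$, this line bundle is the pull-back of $\OO_{\PP^1}(1)$ by a $\PP^1$-fibration. It is thus globally generated, without higher cohomology. By semicontinuity and base change, the same holds over a dense open subset $M^\circ$ of $M$. The intersection numbers are constant over $M$, so Lemma \ref{lem:pencil} gives
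\[
F^2=0,\qquad F\cdot K_{V^m/M}=-2,\qquad F\cdot D^m\in\{0,1\},
\]
with $F\cdot D^m=F\cdot E^m=1$ if $m\geq1$.

Let $x$ be a point of $M^\circ$ with values in a field $K'$. On the geometric fiber over $x$, the system $|F|$ is a pencil without base point. By adjunction, its general member is a smooth connected rational curve. Since $F$ is Galois invariant, the pencil descends to a morphism $\varphi:V^m_x\rightarrow C$ onto a smooth conic over $K'$.

If $F\cdot D^m=1$, the generic fiber of the restriction of $\varphi$ to $V^m_x\setminus D^m_x$ is a conic minus a rational point, that is, an affine line. As $V^m_x\setminus D^m_x$ is an open subset of $X_x$, the surface $X_x$ is then $\A^1$-ruled over $K'$. If $m\geq1$, the curve $E^m_x\simeq\PP^1_{K'}$ is a section of $\varphi$, so that $V_x$ is moreover $K'$-rational.

\emph{Step 3: rational points on the parameter space.} If $m=0$ then $M=W$ and $\xi\in M^\circ(L)$. There are two cases.

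(1) $m=0$ and $F\cdot D=1$. Then $X_\xi$ is $\A^1$-ruled by Step 2.

(2) $m=0$ and $F\cdot D=0$. The class $c\in N^G$ of the section in Lemma \ref{lem:pencil} b) satisfies $c\cdot F=1$, and $\delta_G(c)$ vanishes at $w$. Under the hypothesis of a), $c$ therefore comes from a line bundle on $V_\xi$. The generic fiber of $\varphi:V_\xi\rightarrow C$ is then a conic with a line bundle of degree one, hence a projective line. It is disjoint from $D_\xi$, so $X_\xi$ is $\A^1$-ruled.

If $m\geq1$, it suffices to show that $M^1_\xi$ is an $L$-rational variety. Indeed, $M_\xi$ is then $L$-rational by Step 1, so its nonempty open subset $M^\circ_\xi$ has an $L$-point, to which Step 2 applies. There are three more cases.

(3) $p_1$ lies on two components of $D$. Then $M^1\rightarrow W$ is a connected finite \'etale cover which is trivial over $W'$. It has a rational point over the inert point $w$, so $M^1=W$.

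(4) $p_1$ lies on a single component $\Gamma$ of $D$. The argument of (3), applied to the Stein factorization, shows that $\Gamma\rightarrow W$ has geometrically connected fibers. They have genus zero by Lemma \ref{lem:pencil} b), and $M^1$ is open in $\Gamma$. So $M^1_\xi$ is rational over every extension of $L$ over which $\Gamma_\xi$ has a point. The class of $\Gamma$ in $\Br(W)$ vanishes at $w$ because $p_1\in\Gamma_w(K)$. Under the hypothesis of a), it vanishes at $\xi$ as well.

(5) $p_1\in X_w$. Then $M^1=X$, and we check the conditions of Lemma \ref{lem:rational} for $V_\xi$ under the hypothesis of a). The scheme $M_\xi$ is geometrically integral, and Step 2 applied to its generic point gives 1). Since $V_w$ has a rational point, each $\delta_H(c)$ with $c\in N^H$ vanishes at $w_H$, hence at $\xi_H$. If the absolute Galois group of a finite extension $L_1$ of $L$ has image $H$ in $G$, then $L_1$ contains the field of $\xi_H$. This gives 2).

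This proves a). In cases (2) and (5), the closure of a general line of $U$ is a complete curve disjoint from $D$. These cases do not occur if $X_w$ is quasi-affine. Cases (1) and (3) did not use the hypothesis of a). So in the situation of b) we are in case (4), which gives the assertion.
\end{proof}

\section{Families of $\A^1$-ruled varieties}

By a \emph{family} over $k$ we mean a dominant morphism $f:X\rightarrow S$ of integral separated $k$-schemes of finite type whose generic fiber $X_\eta$ is geometrically integral. The geometric generic fiber is denoted by $X_{\overline\eta}$.

\subsection{\'Etale cylinders over an arbitrary ground field}

The following is a slightly more precise form of Theorem A.

\begin{thm}\label{thm:main}
Let $f:X\rightarrow S$ be a family over a field $k$ of characteristic zero, with $\dim X_\eta=n$ and $r=r(X_\eta)\leq2$. Let $\Sigma$ be the set of closed points of $S$ whose fibers are geometrically $\A^1$-ruled. Assume one of the following:

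a) $\Sigma$ contains all closed points of a dense open subset of $S$.

b) $\Sigma$ is Zariski dense and $n\leq r+1$.

c) $\Sigma$ is Zariski dense, $X_\eta$ is affine and $r\leq1$.

\noindent Then there are a dense open subset $S_*\subset S$, a connected finite \'etale cover $T\rightarrow S_*$, a nonempty $T$-scheme $Z$ and an open immersion of $T$-schemes $Z\times\A^1\hookrightarrow X_T=X\times_ST$.
\end{thm}

\begin{proof}
A cylinder in $X_{\overline\eta}$ is defined over a finite extension of $k(S)$, and it spreads out to a cylinder as in the statement. So we only have to show that $X_{\overline\eta}$ is $\A^1$-ruled. By Lemma \ref{lem:rank} a), we may replace $k$ by $\overline k$ and $S$ by a component of $S_{\overline k}$. We may also replace $S$ by any integral scheme \'etale over it. In particular we assume that $S$ is smooth and that $f$ is flat with geometrically integral fibers.

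\emph{Step 1: reduction to relative dimension $r$.} Let $W$ be an integral projective $S$-scheme with function field $\Lambda(X_\eta)$, and let $\pi:X\dashrightarrow W$ be the induced rational map. On the smooth locus of $f$, it is defined outside a closed subset of codimension at least two. After shrinking $S$, this subset has codimension at least two in every fiber. In a cylinder $Z\times\A^1$, neither the singular locus nor a subset of codimension at least two dominates $Z$. So we may remove both without changing $\Sigma$, and assume that $f$ is smooth and that $\pi$ is a morphism.

By the theorems of Nagata and Hironaka, we may shrink $S$ so that $X$ is the complement of the boundary in a relative SNC pair. By construction $\pi$ contracts every dominant line of $X_\eta$. Lemma \ref{lem:vertical} below shows that it contracts the general lines of every cylinder in every closed fiber.

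We now shrink $W$ and $S$, replacing $X$ by the corresponding inverse image. Using Lemma \ref{lem:rank} c), we arrange that $W\rightarrow S$ is smooth and surjective with geometrically integral fibers, and that $X=V\setminus D$ for a projective relative SNC pair $(V,D)\rightarrow W$ with geometrically rational fibers of dimension $r$.

Let $s\in\Sigma$ and let $w$ be the generic point of $W_s$. On a suitably shrunk cylinder $Z\times\A^1\subset X_s$, the map $\pi$ factors through a dominant morphism $Z\rightarrow W_s$. Hence $X_w$ is $\A^1$-ruled over $k(W_s)$. In particular $r\neq0$. Let $\xi$ be the generic point of $W_{\overline\eta}$. It suffices to prove that $X_\xi$ is $\A^1$-ruled, because a cylinder in $X_\xi$ spreads out to one in $X_{\overline\eta}$.

If $r=1$, then $V\rightarrow W$ is a smooth conic bundle, and $D$ has degree at most one over $W$ because $X_w$ is $\A^1$-ruled. In case c) the fibers of $\pi$ are not complete. So $D$ is a section and $X_\xi$ is an affine line. From now on we assume a) or b).

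\emph{Step 2: choice of the closed fiber.} If $r=2$, we shrink $W$ and choose a splitting cover $W'\rightarrow W$ with group $G$. If $r=1$ we put $W'=W$. Replace $k(S)$ by its algebraic closure in $k(W')$, which replaces $G$ by a subgroup, and shrink $S$. Then $W'\rightarrow S$ has geometrically integral fibers. Shrinking $S$ once more, we may assume that for each of the finitely many subgroups $H\subset G$, the scheme $W_H$ is the complement of the boundary in a relative SNC pair $(P_H,\Delta_H)\rightarrow S$ with connected fibers.

We claim that there is $s\in\Sigma$ such that the Picard numbers satisfy
\[
\rho(P_{H,s})=\rho(P_{H,\overline\eta})\qquad\text{for all }H\subset G.\tag{$*$}
\]
In case b) the fibers of $P_H$ are points or curves, and any $s\in\Sigma$ will do. In case a) we may assume that $\Sigma=S(k)$, and we use Andr\'e's theorem (\cite[Th\'eor\`eme 5.2]{An96}, \cite[Theorem 1.1]{MP12}). It states that a smooth proper scheme over an irreducible variety over an algebraically closed field of characteristic zero has a closed fiber with the same Picard number as the geometric generic fiber. Apply it to the disjoint union of the $P_H$. Since Picard numbers cannot decrease under specialization, this gives $(*)$.

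\emph{Step 3: conclusion.} Take $s$ as in $(*)$. The points $w$ and $\xi$ are inert, and $w_H$ and $\xi_H$ are the generic points of $W_{H,s}$ and $W_{H,\overline\eta}$. By Lemma \ref{lem:brauer} below, every element of $\Br(W_H)$ which vanishes at $w_H$ vanishes at $\xi_H$. If $r=2$, we conclude by Proposition \ref{prop:deform} a). If $r=1$, the class of the conic bundle $V\rightarrow W$ vanishes at $w$, hence at $\xi$. So $X_\xi$ is a projective line with at most one rational point removed, and it is $\A^1$-ruled.
\end{proof}

Two lemmas remain to be established. The first is an instance of the deformation theory of free curves on log pairs, see \cite[\S5]{KM99}.

\begin{lem}\label{lem:vertical}
Let $S$ be a smooth variety over an algebraically closed field $k$, let $(\overline X,B)\rightarrow S$ be a relative SNC pair with connected fibers, and put $X=\overline X\setminus B$. Let $\pi:X\rightarrow W$ be an $S$-morphism to a separated $S$-scheme which is constant on every dominant line of $X_\eta$. Then for every $s\in S(k)$, $\pi$ is constant on the general lines of every cylinder $Z\times\A^1\subset X_s$.
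\end{lem}

\begin{proof}
After shrinking $Z$, the inclusion of the cylinder extends to a morphism $u:Z\times\PP^1\rightarrow\overline X_s$ with $u^{-1}(B)\subset Z\times\{\infty\}$. Let $c:\PP^1\rightarrow\overline X_s$ be its restriction to a closed fiber of $\mathrm{pr}_Z$, and put $x=c(0)$. For each component $B_i$ of $B$, write $c^*B_i=m_i\cdot\infty$. The logarithmic differential of $u$ is a generically bijective map
\[
\OO_{\PP^1}^{\oplus(n-1)}\oplus\OO_{\PP^1}(1)\longrightarrow\mathcal T=c^*T_{\overline X_s}(-\log B_s),\qquad n=\dim X_s.
\]
So $\mathcal T$ is a sum of line bundles of nonnegative degrees, and $H^1(\PP^1,\mathcal T(-1))=0$.

Let $(R,\mathfrak m)$ be the completed local ring of the total space $X$ at $x$, and let $x_R\in X(R)$ be the tautological point. We claim that $c$ extends to an $S$-morphism $c_R:\PP^1_R\rightarrow\overline X$ with $c_R(0)=x_R$ and $c_R^*B_i=m_i\cdot\infty$ for all $i$.

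Suppose that such an extension is given modulo $\mathfrak m^j$. Away from $\infty$ it lifts locally modulo $\mathfrak m^{j+1}$, by smoothness. Near $c(\infty)$, choose relative \'etale coordinates $y_1,\ldots,y_n$ such that the components through this point are $B_i=\{y_i=0\}$, $i\leq l$. Let $t$ be a coordinate at $\infty$. The conditions read $y_i=t^{m_i}v_i$ with $v_i$ a unit, and lifting the morphism amounts to lifting $v_1,\ldots,v_l,y_{l+1},\ldots,y_n$. The lifts thus form a torsor under $\mathcal T(-1)\otimes_k\mathfrak m^j/\mathfrak m^{j+1}$, the twist coming from the condition at $0$. This torsor is trivial. We obtain a formal extension, which is algebraic by Grothendieck's existence theorem.

Let $L$ be the fraction field of $R$. The point $x_R$ maps $\Spec L$ to the generic point of $X$, so $c_R$ restricts to a dominant line $\A^1_L\rightarrow X_\eta$. Hence $\pi\circ c_R:\A^1_R\rightarrow W$ agrees with the constant morphism $\pi(x_R)$ over $L$. It then does so over $R$, and $\pi$ is constant on $c(\A^1)$.
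\end{proof}

The second lemma adapts to open varieties the usual way of specializing Brauer groups through the Kummer sequence, see for instance \cite[\S5]{Am18}.

\begin{lem}\label{lem:brauer}
Let $S$ be a smooth variety over an algebraically closed field $k$, let $(P,\Delta)\rightarrow S$ be a relative SNC pair with connected fibers, and put $Y=P\setminus\Delta$. Let $s\in S(k)$ satisfy $\rho(P_s)=\rho(P_{\overline\eta})$. If $\alpha\in\Br(Y)$ vanishes at the generic point of $Y_s$, then it vanishes on $Y_{\overline\eta}$.
\end{lem}

\begin{proof}
The Brauer group of a regular integral noetherian scheme injects into that of its function field. So $\alpha$ vanishes on $Y_s$, which settles the case $\dim S=0$. Moreover $\alpha$ has finite order $d$, and so comes from a class $a\in H^2(Y,\mu_d)$. By the Kummer sequence, $a|_{Y_s}$ is the Chern class of a line bundle on $Y_s$. We extend it to a line bundle $\mathcal L_s$ on $P_s$.

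The specialization map $\NS(P_{\overline\eta})\rightarrow\NS(P_s)$ is injective with torsion free cokernel \cite[Proposition 3.6]{MP12}. By our hypothesis it is bijective. So there are a discrete valuation ring $R$ dominating $\OO_{S,s}$, with fraction field finite over $k(S)$, and a line bundle $\mathcal L$ on $P_R$ whose restriction to the geometric closed fiber is algebraically equivalent to $\mathcal L_s$.

Since $g:Y\rightarrow S$ is the complement of the boundary in a relative SNC pair, the sheaf $R^2g_*\mu_d$ is locally constant and commutes with base change \cite[Th. finitude, Appendice]{SGA}. The class $a-c_1(\mathcal L)$ defines a section of this sheaf over $\Spec R$. It vanishes at the closed point, hence also at the generic point. Thus $a|_{Y_{\overline\eta}}$ is a Chern class, and $\alpha|_{Y_{\overline\eta}}=0$.
\end{proof}

\subsection{Families of surfaces and of threefolds}

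In relative dimension two the hypothesis on the rank disappears.

\begin{cor}\label{cor:surfaces}
Let $f:X\rightarrow S$ be a family of surfaces over a field of characteristic zero whose fibers over a Zariski dense set of closed points are geometrically $\A^1$-ruled. Then the conclusion of Theorem \ref{thm:main} holds. If $X_\eta$ is normal and affine, then $T$ can be chosen so that $X_T\rightarrow T$ factors as
\[
X_T\stackrel{q}{\longrightarrow}Y\stackrel{h}{\longrightarrow}T,
\]
where $Y$ is normal, $h$ is a smooth projective family of curves, and the generic fiber of $q$ is an affine line.
\end{cor}

\begin{proof}
We have $r\leq2$, and Step 1 of the proof of Theorem \ref{thm:main} only uses the density of $\Sigma$ to exclude $r=0$. So case b) applies, and $X_\eta$ contains a cylinder $Z\times\A^1$ over a finite extension $L$ of $k(S)$.

Suppose that $X_\eta$ is normal and affine. By Zariski's main theorem, a point of indeterminacy of $\mathrm{pr}_Z:(X_\eta)_L\dashrightarrow\overline Z$ would lie on the closure of every general line of the cylinder. But these lines are closed in an affine surface. So $\mathrm{pr}_Z$ is a morphism. Its generic fiber is a normal affine curve containing an affine line, hence is an affine line. It remains to spread out this morphism over a suitable smooth $T$ with function field $L$.
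\end{proof}

\begin{cor}\label{cor:threefolds}
Let $f:X\rightarrow S$ be a family of threefolds over a field of characteristic zero whose general closed fibers are geometrically $\A^1$-ruled. Suppose that the fibers over a Zariski dense set of closed points are geometrically irrational, or that $X_{\overline\eta}$ carries a nonconstant invertible function. Then the conclusion of Theorem \ref{thm:main} holds.
\end{cor}

\begin{proof}
An irrational $\A^1$-ruled threefold is birational to $Z\times\PP^1$ for an irrational surface $Z$, so its smooth proper models are not rationally connected. Rational connectedness is constant in smooth proper families over a connected base \cite[IV.3.11]{Ko96}. In the first case, the maximal rationally connected quotient of a smooth proper model of $X_{\overline\eta}$ therefore has positive dimension. It is not uniruled by \cite{GHS03}. In the second case $X_{\overline\eta}$ dominates $\mathbb G_m$. In both cases $r\leq2$ by Lemma \ref{lem:rank} b).
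\end{proof}

We now show that the conditions in b) and c) of Theorem \ref{thm:main} cannot be relaxed. The idea of letting a Brauer class vanish on a dense set of fibers is familiar from rationality problems, see \cite{HPT18}.

\begin{example}\label{ex:dense}
Let $S=\A^1_k\setminus\{0,1\}$. For $t\in S$, let $E_t$ be the elliptic curve $y^2=x(x-1)(x-t)$, with its point $\tau_t=(0,0)$ of order two. Put $(E,\tau)=(E_3,\tau_3)$, with coordinates $x',y'$. This curve has no complex multiplication, as $j(E)=21952/9$ is not an integer. Let $W_t\subset E_t\times E$ be the affine open subset on which $x$ and $x'$ are regular and invertible. Consider the two smooth families over $S$ with fibers
\[
X^1_t=\{u^2=xv^2+x'w^2\}\subset W_t\times\PP^2,\qquad X^2_t=(W_t\times\PP^2)\setminus X^1_t.
\]
The first consists of threefolds of $\A^1$-rank one, and the second of affine fourfolds of $\A^1$-rank two.

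Let $t$ be a geometric point of $S$. Since $W_t$ contains no rational curve, the lines of any cylinder in $X^i_t$ lie in the fibers over $W_t$. Using Example \ref{ex:conic} for $i=2$, we see that $X^i_t$ is $\A^1$-ruled if and only if the quaternion class $(x,x')$ vanishes over the function field of $E_t\times E$.

The functions $x$ and $x'$ define the \'etale double covers of $E_t$ and $E$ attached to $\tau_t$ and $\tau$, and $(x,x')$ is the image of their cup product. The Weil pairing identifies the K\"unneth component $H^1(E_t,\Z/2)\otimes H^1(E,\Z/2)$ with $\mathrm{Hom}(E_t[2],E[2])$. The cup product becomes the homomorphism $\theta$ with kernel $\langle\tau_t\rangle$ and image $\langle\tau\rangle$. The divisor classes in this component are the restrictions of homomorphisms $E_t\rightarrow E$ \cite[\S3]{SZ12}. So $(x,x')=0$ if and only if $\theta$ is such a restriction.

Over the geometric generic point there is no nonzero homomorphism $E_t\rightarrow E$. Hence neither $X^1_{\overline\eta}$ nor $X^2_{\overline\eta}$ is $\A^1$-ruled.

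On the other hand, for $a\geq1$ choose a cyclic subgroup $C_a\subset E_{\overline\Q}$ of order $2^a$ containing $\tau$. The isogeny $E/C_a\rightarrow E$ dual to the quotient map is cyclic of degree $2^a$. Its restriction to the $2$-torsion thus has rank one, with image $C_a\cap E[2]=\langle\tau\rangle$. Write $E/C_a$ as $E_t$ in such a way that $\tau_t$ generates the kernel of this restriction. Then both $X^1_t$ and $X^2_t$ are $\A^1$-ruled. Since $E$ has no complex multiplication, the curves $E/C_a$ are pairwise non isomorphic, and we obtain a Zariski dense set of such points $t$.

Replacing $W_t$ by its product with a torus gives examples of the same ranks in every dimension $n\geq r+2$.
\end{example}

\section{Families of affine surfaces over Hilbertian fields}

We now suppose that the cylinders in the closed fibers are defined over the residue fields, and we prove Theorem B. The defining property of a Hilbertian field $k$ can be stated as follows: every connected finite \'etale cover of a dense open subset of $\A^d_k$ has a connected fiber over some $k$-rational point.

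\begin{thm}\label{thm:hilbert}
Let $f:X\rightarrow S$ be a family over a Hilbertian field $k$ of characteristic zero whose generic fiber is an affine surface.

a) If $X_s$ is $\A^1$-ruled over its residue field for every closed point $s$ of a dense open subset of $S$, then $X_\eta$ is $\A^1$-ruled over an extension of $k(S)$ of degree at most two.

b) If $k$ is a number field, $S$ is $k$-rational and $X_s$ is $\A^1$-ruled over $k$ for every $k$-rational point $s$ of a dense open subset of $S$, then $X_\eta$ is $\A^1$-ruled over $k(S)$.
\end{thm}

\begin{proof}
We shrink $S$ and replace $X$ by the smooth locus of $f$, so that the fibers are smooth and quasi-affine. We may assume that $d=\dim S\geq1$. By Corollary \ref{cor:surfaces}, $X_{\overline\eta}$ contains a cylinder $Z\times\A^1$.

If $Z$ is irrational, we argue by descent as in \cite{DK16}. The function field of $Z$ equals $\Lambda(X_{\overline\eta})$, so it is Galois stable and $\mathrm{pr}_Z$ descends to a rational map from $X_\eta$ to a curve. On its domain of definition, the generic fiber of this map is a smooth non complete curve which geometrically contains an affine line. It is thus a conic minus a rational point, and $X_\eta$ is $\A^1$-ruled.

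Otherwise $X_\eta$ is geometrically rational. After shrinking $S$, we are in the setting of \ref{par:setting} with $W=S$ and a splitting cover $S'\rightarrow S$. We will apply Proposition \ref{prop:deform} b) with $\xi=\eta$.

a) We may assume that $S$ is finite and \'etale over an open subset of $\A^d_k$. Choose a rational point of this subset whose fiber in $S'$ is connected. Its fiber in $S$ is an inert closed point. By the proposition, either $X_\eta$ is $\A^1$-ruled, or it becomes so over any quadratic extension which splits a certain conic.

b) We may assume that $S$ is open in $\A^d_k$. Let $\gamma_1,\ldots,\gamma_l\in\Br(S)$ be the classes of those components of $D$ which are conic bundles without a point over $k(S)$. By the proposition, it is enough to find an inert point $s\in S(k)$ at which none of the $\gamma_i$ vanishes.

If $\gamma_i$ extends to $\PP^d_k$, it is a nonzero element of $\Br(k)$, and so vanishes at no rational point. If it does not, a theorem of Harari \cite[Th\'eor\`eme 2.1.1]{Ha94} provides infinitely many places $v$ of $k$ for which $\gamma_i$ is nonzero at some point of $S(k_v)$. For these indices we choose pairwise distinct places $v_i$, and nonempty open subsets $\Omega_i\subset S(k_{v_i})$ on which $\gamma_i$ is nowhere zero. By Hilbert's irreducibility theorem with weak approximation \cite{Ek90}, the inert points of $S(k)$ are dense in $\prod_iS(k_{v_i})$. Any such point lying in all the $\Omega_i$ has the required property.
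\end{proof}

An element of a Tate-Shafarevich group shows that the quadratic extension in a) cannot be avoided, already when $S$ is a curve of genus one over $\Q$.

\begin{example}\label{ex:sha}
Let $E$ be the elliptic curve $y^2=x^3+17x$ over $\Q$, and let $S\subset E$ be the complement of the origin and of $\tau=(0,0)$. Put
\[
X=\PP^2_S\setminus\{u^2=2v^2+xw^2\}.
\]
This is a family of smooth affine surfaces. The quaternion class $\gamma=(2,x)$ belongs to $\Br(E)$ and vanishes at the origin. Over any extension $K$ of $\Q$, the classes vanishing at the origin form a group isomorphic to $H^1(K,E)$. Under this isomorphism, $\gamma$ is the image of $2\in H^1(K,\langle\tau\rangle)$ \cite[Theorem 4.1.1]{Sk01}. This is the class of the Lind-Reichardt curve $2Y^2=1-17Z^4$, which has points over every completion of $\Q$ but none over $\Q$ \cite[X.4.9 and X.6.5]{Si09}.

So $\gamma\neq0$, and $X_\eta$ is not $\A^1$-ruled by Example \ref{ex:conic}. But $\gamma$ vanishes on $E_{\Q_v}$ for every place $v$. For every closed point $s\in S$, the conic over $s$ therefore has points over all completions of the residue field $\kappa(s)$. By the Hasse-Minkowski theorem it has a point over $\kappa(s)$. Hence every closed fiber $X_s$ is $\A^1$-ruled over its residue field.
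\end{example}

\end{document}
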